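\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Logarithmic Terms in the Survival Probability\\ of Open Spherical Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time survival probability of a billiard in a ball with a hole in its wall. For a circular hole we prove an expansion through order $t^{-2}$, with explicit coefficients and a power-saving remainder. It contains a positive term of order $t^{-2}\log t$ that is absent from the approximation of Dettmann and Rahman. The small-hole estimate that they derived from the Riemann hypothesis is shown to be equivalent to it, even at a finite observation time. For their square hole the decay is of order $t^{-1}\log t$ rather than $t^{-1}$, and we compute the coefficient. For a convex hole, the $t^{-1}$ law holds exactly when the curvature of the rim has finite logarithmic energy.
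\end{abstract}

\section{Introduction}

In a billiard, a point particle travels at unit speed inside a container and reflects specularly from the wall. Cutting a hole in the wall gives an open billiard. The probability $P(t)$ that the particle is still inside at time $t$ then carries information about both the dynamics and the hole. Circular and spherical containers are the basic integrable examples, and they serve as models of optical microcavities.

For the circle, Bunimovich and Dettmann \cite{BD1} expressed $\lim tP(t)$ as a sum over periodic orbits and related its behaviour for small holes to the Riemann hypothesis (RH). Their later paper \cite{BD2} covers both discrete and continuous time. If the hole shrinks as time grows, integrable flows have scaling limits \cite{DMS}. For rotations of a circle the limit is the function that Dahlqvist \cite{Da} and Boca and Zaharescu \cite{BZ} computed for the periodic Lorentz gas.

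Dettmann and Rahman \cite{DR1} treated the sphere by averaging the circular result over the plane of motion. For a circular hole of angular radius $\epsilon$ they obtained, by a formal calculation,
\[
P(t)\approx 1-\sin\epsilon+\frac{B(\epsilon)}{t},\qquad B(\epsilon)=\frac32+O(\epsilon^{3/2-\delta})\quad\text{assuming RH}.
\]
They proposed a negative third term proportional to $\cos^2\epsilon/(t^2\sin\epsilon)$, and reported that it did not account for their simulations. For a square hole they found the constant term and fitted a $1/t$ term numerically. Their sequel \cite{DR2} concerns strips and arrays of holes, and a scaling function for these.

The difficulty in averaging comes from planes that only just cut the hole, for which the long-time limit is not uniform. We obtain uniform estimates for the circle, and find that these planes change the form of the answer. Section~\ref{s:cap} proves the two terms above, replaces the third, and shows that the estimate for $B(\epsilon)$ is equivalent to RH. Section~\ref{s:shapes} treats smooth, square and convex holes. Section~\ref{s:conc} concludes, and the longer calculations are in two appendices.

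Throughout, $\delta>0$ is arbitrarily small and $x_+=\max(x,0)$. The notation $f\ll g$ means $f=O(g)$. Implied constants may depend on $\delta$, and on the hole when it is fixed.

\section{The Sphere with a Circular Hole}\label{s:cap}

\subsection{Reduction to a circular billiard}

Take the unit ball, with uniformly distributed initial position and direction. The hole $H$ is an open subset of the unit sphere. As in \cite{DR1}, an orbit stays in a plane through the centre, so its collisions lie on a great circle $\gamma$, which we orient at random. Successive collisions are separated by an angle $2\pi x$, with $0<x<1$, and by a time $\ell(x)=2\sin\pi x$.

The distance $|\cos \pi x|$ of the orbit from the centre exceeds $s$ with probability $(1-s^2)^{3/2}$. Hence $\ell/2$ has density $3v^2$ on $0<v<1$, and $x$ has density
\[
w(x)=\frac{3\pi}{2}\,|\cos\pi x|\sin^2\pi x .
\]
By symmetry, $\gamma$ is uniformly distributed and independent of $x$. Given both, the first collision is uniform on $\gamma$ and occurs at an independent time that is uniform on $(0,\ell)$.

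Let $P_c(t,U)$ be the survival probability in a circle with these distributions and with hole $U$. We write $P_c(t,h)$ when $U$ is an arc of length $h$. Then
\begin{equation}\label{e:red}
P(t)=A+\av{P_c(t,U)},\qquad U=H\cap\gamma .
\end{equation}
Here $A$ is the probability that $\gamma$ misses $H$, and $\av{\cdot}$ is the integral, in the uniform probability measure, over those $\gamma$ that meet $H$.

Now let $H$ be a cap of angular radius $\epsilon<\pi/2$. The distance $\theta$ from its centre to $\gamma$ has density $\cos\theta$. For $\theta<\epsilon$ the set $U$ is an arc with $\cos(h/2)=\cos\epsilon/\cos\theta$. Thus $A=1-\sin\epsilon$, and on $0<h<2\epsilon$ the length $h$ has density
\begin{equation}\label{e:nu}
\nu(h)=\frac{\cos^2\epsilon\,\sin(h/2)}{2\cos^2(h/2)\sqrt{\cos^2(h/2)-\cos^2\epsilon}}
=\lambda h+O(h^3),\qquad \lambda=\frac{\cos^2\epsilon}{4\sin\epsilon}.
\end{equation}

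\subsection{Survival probability in the circle}

Periodic orbits govern the regime in which $ht$ is large. Put $W_j=w\ell^j$ and
\begin{gather*}
a_j(n)=\sum_{1\le m\le n,\ (m,n)=1}W_j(m/n),\qquad
B_c(h)=\sum_{n}\frac{a_1(n)}{n}\Big(1-\frac{nh}{2\pi}\Big)_+^2,\\
C_c(h)=\sum_{n}a_2(n)\Big(1-\frac{nh}{2\pi}\Big)_+^2+\frac{\pi^2}{2}\Big(1-\frac h\pi\Big)_+^3 .
\end{gather*}
The function $B_c$ is the one used in \cite{DR1}. The last term of $C_c$ comes from orbits close to a diameter.

\begin{lemma}\label{l:per}
Uniformly for $t>0$ and $0<h\le2\pi$,
\[
P_c(t,h)=\frac{B_c(h)}{t}+\frac{C_c(h)}{t^2}+O\big((ht)^{-3}\big).
\]
\end{lemma}

For the regime in which $ht$ is moderate, define
\begin{gather}
g(\xi)=\frac{6}{\pi^2}\int_0^1(1-r\xi)_+^2\log\frac{(1-r)^2}{|1-2r|}\,\frac{dr}{r^2},\label{e:g}\\
G(\xi)=\int_\xi^\infty g(\xi')\frac{d\xi'}{\xi'},\qquad
F(\tau)=\int_0^1 3v^2\,G\Big(\frac{\tau}{4\pi v}\Big)dv .\nonumber
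\end{gather}
The function $G$ is the free path distribution of \cite{Da,BZ}. We derive it in the form that we need, using the Kloosterman sum method of \cite{BGZ,BZ}.

\begin{lemma}\label{l:scal}
Uniformly for $t\ge2$ and $0<h\le 2\pi$, we have $P_c(t,h)=F(ht)+O(t^{-1/2+\delta})$.
\end{lemma}

The two regimes match as follows.

\begin{lemma}\label{l:match}
For $0<h\le2\pi$ and $\tau>0$,
\[
B_c(h)=\frac{6}{\pi h}+O(h^{-\delta}),\qquad
C_c(h)=\frac{24}{5h^2}+O(h^{-1-\delta}),\qquad
F(\tau)=\frac{6}{\pi\tau}+\frac{24}{5\tau^2}+O(\tau^{-3}).
\]
Also $B_c'(h)\ll h^{-2}$, and as $X\to\infty$,
\begin{align}
\int_0^XF(\tau)\,d\tau&=\frac6\pi\Big(\log\frac{X}{4\pi}+\frac{43}{12}\Big)+O(X^{-1}),\label{e:F1}\\
\int_0^X\tau F(\tau)\,d\tau&=\frac{6X}{\pi}+\frac{24}{5}\Big(\log\frac{X}{4\pi}+\frac{107}{60}\Big)+O(X^{-1}).\label{e:F2}
\end{align}
\end{lemma}

Lemmas~\ref{l:per} and~\ref{l:scal} are proved in Appendix~\ref{a:farey}, and Lemma~\ref{l:match} in Appendix~\ref{a:mellin}. Since $P_c\le 1$, they imply
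\begin{equation}\label{e:bounds}
P_c(t,h)\ll\min\Big(1,\frac1{ht}\Big),\qquad
P_c(t,h)-\frac{B_c(h)}{t}\ll\min\Big(\frac1{ht},\frac1{(ht)^2}\Big).
\end{equation}

\subsection{From the circle to the sphere}

\begin{theorem}\label{t:cap}
For a circular hole of fixed radius $0<\epsilon<\pi/2$, as $t\to\infty$,
\[
P(t)=1-\sin\epsilon+\frac{B(\epsilon)}{t}
+\frac{D(\epsilon)}{t^2}\Big(\log\frac{\epsilon t}{2\pi}+\frac{107}{60}\Big)
+\frac{C(\epsilon)}{t^2}+O(t^{-13/6+\delta}),
\]
where
\[
B(\epsilon)=\int_0^{2\epsilon}B_c\,\nu\,dh,\qquad
D(\epsilon)=\frac{6\cos^2\epsilon}{5\sin\epsilon},\qquad
C(\epsilon)=\int_0^{2\epsilon}\Big(C_c\,\nu-\frac{D(\epsilon)}{h}\Big)dh .
\]
\end{theorem}

\begin{proof}
Define $E(t,h)$ by
\[
P_c(t,h)-\frac{B_c(h)}t=\Big[F(ht)-\frac6{\pi ht}\Big]+\frac1{t^2}\Big[C_c(h)-\frac{24}{5h^2}\Big]+E(t,h).
\]
For $h\ge t^{-5/6}$, Lemmas~\ref{l:per} and~\ref{l:match} give $E\ll(ht)^{-3}$. For smaller $h$, Lemmas~\ref{l:scal} and~\ref{l:match} give
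\[
E\ll t^{-1/2+\delta}+h^{-\delta}t^{-1}+h^{-1-\delta}t^{-2}.
\]
By \eqref{e:nu}, it follows that $\int|E|\,\nu\,dh\ll t^{-13/6+\delta}$.

To integrate the first bracket, write $\nu=\lambda h+(\nu-\lambda h)$, and note that $D=24\lambda/5$. By \eqref{e:F2}, the part $\lambda h$ contributes
\[
\frac{D}{t^2}\Big(\log\frac{\epsilon t}{2\pi}+\frac{107}{60}\Big)+O(t^{-3}).
\]
Since $h^{-3}(\nu-\lambda h)$ is integrable, the other part contributes
\[
\frac{24}{5t^2}\int_0^{2\epsilon}\frac{\nu-\lambda h}{h^2}\,dh+O(t^{-3}).
\]
Adding the integral of the second bracket to this last expression gives $C(\epsilon)/t^2+O(t^{-3})$. The theorem follows from \eqref{e:red}.
\end{proof}

The logarithm comes from the term $24/(5\tau^2)$ in $F$. The refined approximation of \cite{DR1} amounts to replacing $F$ by $\min(1,6/(\pi\tau))$, which has no such term.

The argument also works in a ball of dimension $d\ge4$. There $w$ is proportional to $|\cos\pi x|^{d-2}\sin^2\pi x$, and the distance $\theta$ has distribution function $\sin^{d-2}\theta$. This $w$ is $C^2$ at $x=1/2$, so the last term of $C_c$ is absent. The constants $6/\pi$ and $24/5$ become $(4/\pi)\int W_1$ and $2\int W_2=24/(d+2)$, and $\lambda$ becomes $\frac14(d-2)\cos^2\epsilon\sin^{d-4}\epsilon$. With constants $B_d$ and $C_d$ depending on $\epsilon$, we get
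\[
P(t)=1-\sin^{d-2}\epsilon+\frac{B_d}{t}+\frac{6(d-2)}{d+2}\cos^2\epsilon\,\sin^{d-4}\epsilon\;\frac{\log t}{t^2}+\frac{C_d}{t^2}+O(t^{-13/6+\delta}).
\]

\subsection{Small holes and the Riemann hypothesis}

We return to three dimensions. Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta$.

\begin{theorem}\label{t:rh}
As $\epsilon\to0$ we have $B(\epsilon)=\frac32+O(\epsilon^{2-\Theta-\delta})$, while $(B(\epsilon)-\frac32)/\epsilon^{2-\Theta+\delta}$ is unbounded both above and below. The following are equivalent:
\begin{enumerate}
\item[(i)] the Riemann hypothesis;
\item[(ii)] $B(\epsilon)=\frac32+O(\epsilon^{3/2-\delta})$ for every $\delta>0$;
\item[(iii)] $t\,(P(t)-1+\sin\epsilon)=\frac32+O(\epsilon^{3/2-\delta})$ for every $\delta>0$, at the time $t=\epsilon^{-5/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence is proved in Appendix~\ref{a:mellin}, and it gives the equivalence of (i) and (ii). For $\epsilon\le1$, \eqref{e:nu} gives $\nu(h)\ll h/\sqrt{\epsilon(2\epsilon-h)}$ with an absolute constant. Integrating the second bound in \eqref{e:bounds}, we obtain
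\[
t\,(P(t)-1+\sin\epsilon)=B(\epsilon)+O\Big(\frac{\log(\epsilon t)}{\epsilon t}\Big),
\]
uniformly for $\epsilon t\ge2$. Hence (ii) and (iii) are equivalent.
\end{proof}

No simplicity of the zeros is assumed, and (iii) involves no iterated limit. Unconditionally, $B(\epsilon)-\frac32$ changes sign infinitely often as $\epsilon\to0$. The recent preprint \cite{OA} asserts that $\Theta\le7/8$, which gives $B(\epsilon)=\frac32+O(\epsilon^{9/8-\delta})$. Nothing else here depends on that preprint.

\section{The Sphere with Square and Other Holes}\label{s:shapes}

\subsection{Holes of general shape}

In general $U=H\cap\gamma$ has several components. Let $h_*$ be the length of the longest, and let $\Lambda(h)$ be the probability that $0<h_*\le h$. By \eqref{e:bounds},
\begin{equation}\label{e:dom}
P_c(t,U)\le P_c(t,h_*)\ll\frac1{th_*}.
\end{equation}
Identify $\gamma$ with $\mathbb R/\mathbb Z$, and let $b_{n,i}$ be the lengths of the components of the complement of $nU=\{nz:z\in U\}$. Put
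\[
B_c(U)=\sum_n\frac{a_1(n)}{n}\sum_i b_{n,i}^2,\qquad B(H)=\av{B_c(U)} .
\]
For a single arc this agrees with $B_c(h)$. Sums of this kind occur in \cite{BD1} for two arcs.

We shall use the Crofton formula \cite{Sa}. Let $h(s,\theta)$ be the length of the chord of $H$ that starts at the boundary point with arc length parameter $s$, at angle $\theta$ to the boundary. Then
\begin{equation}\label{e:crofton}
\Big\langle\sum_{\text{arcs of }U}f(h)\Big\rangle=\frac1{4\pi}\oint\int_0^\pi f(h(s,\theta))\sin\theta\,d\theta\,ds .
\end{equation}

\begin{theorem}\label{t:gen}
For every nonempty open $U$, we have $tP_c(t,U)\to B_c(U)$. If $\av{1/h_*}<\infty$, then
\[
P(t)=A+B(H)/t+o(1/t).
\]
This holds for every hole with $C^2$ boundary, whether or not it is connected.
\end{theorem}

\begin{proof}
An orbit that avoids $U$ avoids its longest arc. By the proof of Lemma~\ref{l:per}, it has $x=m/n+\ell(m/n)z/t$, where $z$ is bounded and $m/n$ is one of finitely many fractions.

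Fix $z$ and the first collision $z_0\in\mathbb R/\mathbb Z$. As $t\to\infty$, the collisions up to time $t$ fill out the $n$ segments that run from $z_0+j/n$ to $z_0+j/n+z$. Outside a null set of $(z_0,z)$, the orbit therefore survives for large $t$ exactly when the segment from $nz_0$ to $nz_0+nz$ misses $nU$. The set of such $z_0$ has measure $\sum_i(b_{n,i}-n|z|)_+$. Since $t\,w(x)\,dx\to W_1(m/n)\,dz$, integration over $z$ proves the first claim.

The second claim follows from \eqref{e:dom} by dominated convergence. If the boundary is $C^2$, then $H$ contains a tangent cap of fixed radius at each boundary point. Hence $h(s,\theta)\gg\sin\theta$, and \eqref{e:crofton} gives $\av{1/h_*}<\infty$.
\end{proof}

\subsection{Square holes and other polygons}

The square hole of \cite{DR1} has slightly concave sides, so we allow curved sides. Call $H$ \emph{polygonal} if it has the following properties.
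\begin{itemize}
\item It is connected, and its closure lies in an open hemisphere.
\item The convex hull of its closure is a geodesic polygon.
\item Near each vertex $V_i$ of the hull, $H$ is the region between two $C^2$ arcs that meet at $V_i$ at an angle $\beta_i>0$.
\end{itemize}
Measure directions at $V_i$ by their angle $\phi$ from the outward bisector of this corner. Let $\Omega_i$ be the interval of outward normals to the hull at $V_i$, and put
\begin{equation}\label{e:kappa}
\kappa=\frac1{2\pi}\sum_i\int_{\Omega_i}\frac{\cos\beta_i+\cos2\phi}{2\sin\beta_i}\,d\phi>0 .
\end{equation}

\begin{theorem}\label{t:poly}
For a polygonal hole,
\[
P(t)=A+\frac{6\kappa}{\pi}\frac{\log t}{t}+\frac bt+o\Big(\frac1t\Big),\qquad
b=\lim_{\eta\to0}\Big[\av{B_c(U)\mathbf 1_{h_*>\eta}}+\frac{6\kappa}{\pi}\Big(\log\frac\eta{4\pi}+\frac{43}{12}\Big)\Big].
\]
\end{theorem}

\begin{proof}
Since $H$ is connected, $\gamma$ meets $H$ exactly when there are vertices on both sides of $\gamma$. On each side take the vertex farthest from $\gamma$. Let $p$ be the smaller of the two distances, attained at $V_i$. For small $p$, describe $\gamma$ by $p$ and by its normal direction $\phi$ at $V_i$. The probability element is $(2\pi)^{-1}\cos p\,dp\,d\phi$, and $\phi$ lies within $O(p)$ of $\Omega_i$.

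We first note that $h_*\gg p$. For small $p$, the circle crosses the bisector at a distance comparable to $p$ from $V_i$, and $H$ contains a cap of comparable radius about the crossing point. For $p$ bounded below, the claim follows by compactness, since $h_*$ is positive and lower semicontinuous.

Suppose next that $\phi\in\Omega_i$ is at distance $\vartheta\ge K\sqrt p$ from the ends of $\Omega_i$, where $K$ is a large constant. Then $\gamma$ cuts from the hull only a triangle of diameter $O(p/\vartheta)$ at $V_i$. It makes angles $\gg\vartheta$ with both boundary arcs. So $U$ is a single arc, of length
\[
p\Big[\tan\Big(\frac{\beta_i}2+\phi\Big)+\tan\Big(\frac{\beta_i}2-\phi\Big)\Big]\big(1+O(p/\vartheta^2)\big)
=\frac{2p\sin\beta_i}{\cos\beta_i+\cos2\phi}\big(1+O(p/\vartheta^2)\big).
\]
The circles with $p\ll h$ and with $\phi$ within $O(\sqrt h)$ of an end have probability $O(h^{3/2})$. Integrating over the other directions, we find that $\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_1$ counts single arcs, $\Lambda_2$ counts the rest, and
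\begin{equation}\label{e:Lam}
\Lambda_1(h)=\kappa h+O(h^{3/2}),\qquad \Lambda_2(h)=O(h^{3/2}).
\end{equation}

Fix a small $\eta>0$. By Theorem~\ref{t:gen} and \eqref{e:dom}, $t\av{P_c\mathbf 1_{h_*>\eta}}$ tends to $\av{B_c(U)\mathbf 1_{h_*>\eta}}$. The function $P_c(t,h)$ decreases in $h$, so integration by parts with \eqref{e:dom} and \eqref{e:Lam} gives
\[
t\av{P_c\mathbf 1_{h_*\le\eta}}=\kappa t\int_0^\eta P_c(t,h)\,dh+O(\eta^{1/2}).
\]
For $h<t^{-5/6}$ we use Lemma~\ref{l:scal}. For larger $h$, Lemmas~\ref{l:per} and~\ref{l:match} give $P_c-F(ht)\ll h^{-\delta}t^{-1}+(ht)^{-2}$. Hence
\[
t\int_0^\eta P_c(t,h)\,dh=\int_0^{\eta t}F(\tau)\,d\tau+O(\eta^{1-\delta})+o(1).
\]
By \eqref{e:F1}, the upper and lower limits of $t(P-A)-(6\kappa/\pi)\log t$ both lie within $O(\eta^{1/2})$ of the bracket that defines $b$. Letting $\eta\to0$ shows that $b$ exists and proves the theorem.
\end{proof}

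Now take the square hole $\{|x_1|<\epsilon',\ |x_2|<\epsilon',\ x_3>0\}$ of \cite{DR1}, with $0<\epsilon'<1/\sqrt2$. Its hull is the geodesic square with vertices $(\pm\epsilon',\pm\epsilon',\sqrt{1-2\epsilon'^2})$, which has perimeter $8\arcsin\epsilon'$.

The gradients of $x_1$ and $x_2$ along the sphere show that the corner angle satisfies $\cos\beta=\epsilon'^2/(1-\epsilon'^2)$. The planes that carry adjacent sides of the hull have unit normals with this same inner product. Thus $\Omega_i=(-\beta/2,\beta/2)$ and $\kappa=(1+\beta\cot\beta)/\pi$, and
\begin{equation}\label{e:square}
P(t)=1-\frac4\pi\arcsin\epsilon'+\frac{6(1+\beta\cot\beta)}{\pi^2}\,\frac{\log t}{t}+\frac bt+o\Big(\frac1t\Big).
\end{equation}
The constant term agrees with \cite{DR1}. However, $t(P-A)\to\infty$, so the expansion in powers of $1/t$ fitted there does not exist.

\subsection{Convex holes}

Let $H$ be convex, with closure in an open hemisphere and with perimeter $L$. Then $U$ is a single arc, and $A=1-L/2\pi$ by \eqref{e:crofton}. Let $k$ be the curvature measure of $\partial H$, which assigns to each arc the turning of the tangent along it. The corners are the atoms of $k$. There may be countably many, and we denote their interior angles by $\beta_i$.

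\begin{theorem}\label{t:convex}
For every such hole the following hold as $t\to\infty$.
\begin{enumerate}
\item[(a)] $\displaystyle \frac{t\,(P(t)-A)}{\log t}\to\frac{3}{2\pi^2}\sum_i\big(1+(\pi-\beta_i)\cot\beta_i\big)$.
\item[(b)] $t\,(P(t)-A)\to B(H)\in(0,\infty]$, and $B(H)$ is finite if and only if
\[
\iint\log\frac1{|z-z'|}\,dk(z)\,dk(z')<\infty .
\]
\item[(c)] If $\partial H$ is $C^2$, with geodesic curvature $k_g$, then
\[
P(t)=A+\frac{B(H)}t+\Big(\frac3{5\pi}\oint k_g^2\,ds+o(1)\Big)\frac{\log t}{t^2}.
\]
\end{enumerate}
\end{theorem}

The corner function in (a) is familiar from chord length distributions of plane polygons \cite{Ga}. In the plane, the integral of the reciprocal chord length is a M\"obius invariant energy \cite{OS}, and (b) parallels the Sobolev characterisation of curves of finite M\"obius energy \cite{Bl}. We give direct proofs.

\begin{proof}
Central projection takes $H$ to a bounded convex plane region, and great circles to lines. It changes lengths, the measure on lines and the curvature measure by factors that are bounded above and below. For lengths and lines, these factors are continuous.

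(a) Describe a line by its outward normal $\phi$ and its depth $p$ below the nearer parallel support line. The plane chord length $\sigma(\phi,p)$ is concave in $p$. Hence $\sigma\gg p$, and $p/\sigma$ converges as $p\to0$. The limit is zero unless $\phi$ is a normal at a corner, and then, for almost every $\phi$, it depends only on the tangent cone there.

By dominated convergence in $\phi$, the ratio $\Lambda(h)/h$ tends to a sum over corners. Each corner contributes what it would in a geodesic polygon. The limit is therefore \eqref{e:kappa} with $\Omega_i=\{|\phi|<(\pi-\beta_i)/2\}$, namely
\[
\kappa=\frac1{4\pi}\sum_i\big(1+(\pi-\beta_i)\cot\beta_i\big).
\]
Lemma~\ref{l:match} and \eqref{e:bounds} now give
\[
t(P-A)=\frac6\pi\int_{h>1/t}\frac{d\Lambda(h)}{h}+O(1)=\Big(\frac{6\kappa}{\pi}+o(1)\Big)\log t .
\]

(b) By Lemma~\ref{l:match}, $B(H)$ is positive, and it is finite exactly when $\av{1/h}$ is finite. The limit follows from Theorem~\ref{t:gen} in the finite case, and from Fatou's lemma otherwise. If there is a corner, then $\kappa>0$, and both $\av{1/h}$ and the energy are infinite.

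Suppose there is no corner, and work in the plane. Consider a chord of length $\sigma$ that joins the boundary points $s_1,s_2$ and makes angles $\theta_1,\theta_2$ with the boundary. The measure on lines is $\sigma^{-1}\sin\theta_1\sin\theta_2\,ds_1ds_2$ \cite{Sa}. So we must decide whether $\iint\sigma^{-2}\sin\theta_1\sin\theta_2\,ds_1ds_2$ is finite. Only short arcs $I=[s_1,s_2]$ matter. For these, $k(I)\le\pi/3$ and $\sigma$ is comparable to $l=|I|$.

If $I'$ is the middle third of $I$, then
\begin{equation}\label{e:third}
k(I')/6\le\sin\theta_j\le k(I),\qquad j=1,2 .
\end{equation}
The upper bound holds because $\theta_1+\theta_2=k(I)$. For the lower bound, let $\alpha(s)$ be the angle of the tangent relative to the chord. It increases from $-\theta_1$ to $\theta_2$, and $\int_I\sin\alpha\,ds=0$. Thus
\[
l\sin\theta_1=\int_I(\sin\alpha+\sin\theta_1)\,ds\ge\frac12\int_I(\alpha+\theta_1)\,ds\ge\frac l6\,k(I'),
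\]
because $\alpha+\theta_1\ge k(I')$ on the last third of $I$. The case of $\theta_2$ is symmetric.

The map $I\mapsto I'$ is a linear change of the variables $s_1,s_2$. By \eqref{e:third}, our integral is therefore finite exactly when $\iint_{l<l_0}k(I)^2l^{-2}\,ds_1ds_2$ is finite, for a small fixed $l_0$. By Fubini's theorem, the latter integral equals
\[
\iint dk(s)\,dk(s')\int_0^{l_0}\frac{(l-|s-s'|)_+}{l^2}\,dl
=\iint\Big(\log\frac1{|s-s'|}+O(1)\Big)dk(s)\,dk(s').
\]

(c) The two short chords of length $h$ from a boundary point make angles $\theta^\pm=\frac12k_gh+o(h)$ with the boundary, uniformly in the point. By \eqref{e:crofton},
\[
\Lambda(h)=\frac1{4\pi}\oint(2-\cos\theta^+-\cos\theta^-)\,ds\sim\frac{h^2}{16\pi}\oint k_g^2\,ds .
\]
Use \eqref{e:bounds} for $h<1/t$, and Lemmas~\ref{l:per} and~\ref{l:match} for $h>1/t$. This gives
\[
P-A-\frac{B(H)}t=\frac{24}{5t^2}\int_{h>1/t}\frac{d\Lambda(h)}{h^2}+O(t^{-2}),
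\]
and (c) follows by integration by parts.
\end{proof}

For a cap, $\oint k_g^2\,ds=2\pi\cos^2\epsilon/\sin\epsilon$, so (c) recovers the coefficient $D(\epsilon)$ of Theorem~\ref{t:cap}.

\section{Conclusion}\label{s:conc}

The approach of the survival probability to its limit is controlled by the great circles that barely meet the hole. For a circular hole, the expansion continues past $1-\sin\epsilon+B(\epsilon)/t$ with the positive term $\frac65(\cos^2\epsilon/\sin\epsilon)\,t^{-2}\log t$. The exponent with which $B(\epsilon)$ approaches $3/2$ is exactly $2-\Theta$. For the square hole the leading correction is of order $t^{-1}\log t$, as given by \eqref{e:square}. For convex holes, Theorem~\ref{t:convex} determines exactly when the $1/t$ law is valid.

Several questions remain. We do not claim that the exponent $13/6$ in Theorem~\ref{t:cap} is optimal, and cancellation among Kloosterman sums may improve it. It would also be interesting to treat holes with cusps, for which $\Lambda(h)/h$ can be unbounded.

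\appendix

\section{Farey arc calculations}\label{a:farey}

Scale the circle to $\mathbb R/\mathbb Z$, so that the hole has length $y=h/2\pi$. For an integer $N\ge1$, let $S(N,x)$ be the sum of $(\text{gap}-y)_+$ over the gaps between the points $0,x,\dots,(N-1)x$. This is the probability that these points, rotated at random, avoid the hole.

For $t\ge2$, the number of collisions up to time $t$ is one of the two integers adjacent to $N(x)=t/\ell(x)\ge t/2$, and its mean is $N(x)$. Extending $S$ to real $N$ by linear interpolation, we therefore have exactly
\[
P_c(t,h)=\int_0^1w(x)\,S(N(x),x)\,dx .
\]

Let $a/q<a'/q'$ be the consecutive fractions with denominators at most $N$ that enclose an irrational $x$. We call the interval between them a Farey arc. Put $u=qx-a$ and $v=a'-q'x$. Then $q+q'>N$ and $q'u+qv=1$, so $\min(u,v)<1/N$. The three gap theorem \cite{Sl} says that the gaps are $u$, $v$ and $u+v$, with multiplicities $N-q$, $N-q'$ and $q+q'-N$. Hence
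\begin{equation}\label{e:three}
S=(N-q)(u-y)_++(N-q')(v-y)_++(q+q'-N)(u+v-y)_+ .
\end{equation}
This holds for all integers from $\max(q,q')$ to $q+q'$ inclusive, and so also for real $N$.

\subsection*{Proof of Lemma~\ref{l:per}}

The claim is trivial for bounded $ht$, since $P_c\le1$, $B_c\ll h^{-1}$ and $C_c\ll h^{-2}$. So let $ht$ be large. In particular $t>2\pi$ and $N(x)y>2$. For reduced fractions in $(0,1)$ with $n<1/y$, define
\[
I_{m/n}=\{x:\ n|x-m/n|<\ell(x)/t\}.
\]
These are intervals, because $\ell$ is concave.

\emph{Location of the survivors.} Suppose that $S>0$ at $x$ and, by symmetry, that $u\le v$. Then $u<1/N<y<u+v$. Between $a/q$ and the point where $u=v$, the quantity $u+v$ varies linearly from $1/q$ to $2/(q+q')<y$. Hence $q<1/y$. The case $q=1$ is impossible, since $\ell(x)/t<\min(x,1-x)$. Thus $x\in I_{a/q}$.

Conversely, if $x\in I_{m/n}$, then $m/n$ is an end of the Farey arc of $x$, since the arcs adjacent to $m/n$ have length at least $1/(nN)$. Two denominators below $1/y$ have sum less than $N$, so the intervals $I_{m/n}$ are disjoint.

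\emph{The form of $S$.} Fix $x_0=m/n$ and put $Y=(N(x)-n)(x-x_0)$. Consider $x\in I_{m/n}$ to the right of $x_0$; the other side is symmetric. Since $u<y$, the first term of \eqref{e:three} vanishes. Without their positive parts, the other two terms would add up to $1-ny-(N-n)u$. Therefore
\[
S=(1-ny-n|Y|)_+
\]
unless $v<y<u+v$. In that exceptional case, both $S$ and $\big|1-ny-n|Y|\big|$ are at most $nu\le2n/t$. So the exceptional values of $Y$ have measure $O(1/t)$.

\emph{Change of variable.} Write $\ell_0=\ell(x_0)$ and $x=x_0+\ell_0z$. On $I_{m/n}$ we have $z\ll1/(nt)$ and $\ell(x)/\ell_0=1+O(1/(nt))$. Moreover,
\[
\frac Yt=z\Big(\frac{\ell_0}{\ell(x)}-\frac{n\ell_0}{t}\Big),
\]
where $n\ell_0/t\le 2/(yt)$ is small. As a function of $z$, this has first derivative in $[1/2,2]$ and bounded second and third derivatives, uniformly in $m/n$. Hence $w(x)\,dx=\omega(Y)\,dY$ with $\omega\ll1/t$, and the exceptional set contributes $O(n/t^3)$. At the ends of $I_{m/n}$ we have $n|Y|=1-n/N>1-ny$, so the whole support of $(1-ny-n|Y|)_+$ is covered.

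For $n\ge3$ the interval avoids $x=1/2$. Thus $\omega''\ll t^{-3}$ and $\omega(0)=w(x_0)/(t/\ell_0-n)$. The linear term of $\omega$ is odd and integrates to zero, so $I_{m/n}$ contributes
\[
\omega(0)\frac{(1-ny)^2}{n}+O\Big(\frac n{t^3}\Big)
=(1-ny)^2\Big(\frac{W_1(x_0)}{nt}+\frac{W_2(x_0)}{t^2}\Big)+O\Big(\frac n{t^3}\Big).
\]
For $n=2$ we have instead $\omega(Y)=6\pi^2|Y|/t^2+O(t^{-3})$. The contribution is then $\pi^2(1-2y)^3/(2t^2)+O(t^{-3})$. The errors add up to $O(\sum_{n<1/y}n^2/t^3)=O((ht)^{-3})$. \qed

\subsection*{Proof of Lemma~\ref{l:scal}}

Put $Q_N(x)=-N\,\partial_NS$ and $\xi=Ny$. By \eqref{e:three},
\[
Q_N=N\big[(u+v-y)_+-(u-y)_+-(v-y)_+\big]\in[0,1].
\]
Its integral over a Farey arc is $\Phi(q/N,q'/N)/(qq')$, where
\[
\Phi(r,r')=\frac{(1-r\xi)_+^2-(1-r'\xi)_+^2}{2(r'-r)} .
\]
On the triangle $\mathcal T=\{r\le1,\ r'\le1,\ r+r'>1\}$ we have $0\le\Phi\le\min(1,\xi)$. Since $\Phi$ is piecewise rational of bounded degree, its variation along any segment in $\mathcal T$ is $O(1)$, uniformly in $\xi$. We claim that, uniformly over intervals $J\subset[0,1]$ and $N\ge1$,
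\begin{equation}\label{e:equi}
\int_JQ_N\,dx=|J|\,\frac6{\pi^2}\iint_{\mathcal T}\frac{\Phi}{rr'}\,dr\,dr'+O(N^{-1/2+\delta}).
\end{equation}

We may assume that $N\ge2$. Farey arcs correspond to coprime pairs $(q,q')\in N\mathcal T$. By reflection it suffices to treat those with $q<q'$. With total error $O(1/N)$, we count such an arc as lying in $J$ when $a/q\in J$. Here $aq'\equiv-1\pmod q$.

Weil's bound has the following consequence \cite[Lemma 3.3]{BGZ}. For intervals $I_1,I_2$ of length at most $q$, the number of solutions of this congruence in $I_1\times I_2$ is $\varphi(q)q^{-2}|I_1||I_2|+O(q^{1/2+\delta})$.

For fixed $q$, the variable $q'$ ranges over $(\max(q,N-q),N]$. On this range the summand $\Phi/(qq')$ has size and variation $O(1/(qN))$. By partial summation, the sum over $q'$ is
\[
\frac{|J|}{N}\,\frac{\varphi(q)}{q}\,\psi\Big(\frac qN\Big)+O\Big(\frac{q^{-1/2+\delta}}{N}\Big),\qquad
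\psi(r)=\frac1r\int_{\max(r,1-r)}^1\frac{\Phi(r,r')}{r'}\,dr' .
\]
The substitution $r'=1-\theta\min(r,1-r)$, with $0<\theta<1$, shows that $\psi$ has size and variation $O(1)$. Summing over $q$, with $\sum_{q\le X}\varphi(q)/q=6X/\pi^2+O(\log2X)$, proves \eqref{e:equi}.

Now use the symmetry in $r$ and $r'$ to combine the two terms of $\Phi$. The principal value
\[
\mathrm{p.v.}\int_{1-r}^1\frac{dr'}{rr'(r'-r)}=\frac1{r^2}\log\frac{(1-r)^2}{|1-2r|}
\]
shows that the main term of \eqref{e:equi} is $|J|\,g(\xi)$, with $g$ as in \eqref{e:g}. In particular, $0\le g(\xi)\le\min(1,\xi)$.

Finally, $S(N,x)\to0$ as $N\to\infty$ for irrational $x$. Hence
\[
P_c(t,h)=\int_{t/2}^\infty\frac{dN}{N}\int_{\ell(x)>t/N}w(x)\,Q_N(x)\,dx .
\]
The inner integral is over an interval, and $w$ has bounded variation. By \eqref{e:equi}, we may replace $Q_N(x)$ by $g(Ny)$ with total error $O(t^{-1/2+\delta})$. What remains is $\int w(x)\,G(ty/\ell(x))\,dx=F(ht)$. \qed

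\section{Mellin transforms}\label{a:mellin}

\subsection*{Proof of Lemma~\ref{l:match}}

The functions $W_1$ and $W_2$ have means $\overline W_1=3/2$ and $\overline W_2=12/5$. Extended periodically, they are continuous and their derivatives have bounded variation. Their $m$th Fourier coefficients are thus at most $\mathrm{Var}(W_j')/(2\pi m)^2$. It follows that
\begin{equation}\label{e:riem}
\sum_{d\mid n}a_j(d)=\sum_{m=1}^nW_j(m/n)=\overline W_jn+e_j(n),\qquad |e_j(n)|\le\frac{\mathrm{Var}(W_j')}{12n}.
\end{equation}
M\"obius inversion gives $a_j(n)=\overline W_j\varphi(n)+O(n^\delta)$. Hence
\[
\sum_{n\le X}a_j(n)=3\overline W_jX^2/\pi^2+O(X^{1+\delta}).
\]
The estimates for $B_c$, $B_c'$ and $C_c$ follow by partial summation.

The logarithm in \eqref{e:g} equals $r^2+2r^3+O(r^4)$. Therefore $G(\xi)=2/(\pi^2\xi)+1/(2\pi^2\xi^2)+O(\xi^{-3})$, which gives the expansion of $F$. For $0<\Re s<1$, Fubini's theorem gives
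\[
\widetilde F(s)=\int_0^\infty F(\tau)\tau^{s-1}d\tau=\frac{36\,(4\pi)^s\,M(s)}{\pi^2s^2(s+1)(s+2)(s+3)},\qquad
M(s)=\int_1^\infty z^s\log\frac{(z-1)^2}{z|z-2|}\,dz .
\]
Truncated at $z=X$, the last integral is elementary for $s=1$ and $s=2$. Its values are $\log X+\frac12+o(1)$ and $X+2\log X+o(1)$. Hence the continuation of $M$ satisfies
\[
M(s)=\frac1{1-s}+\frac12+O(s-1),\qquad M(s)=\frac2{2-s}+O(s-2).
\]
Consequently,
\begin{align*}
\widetilde F(s)&=\frac6\pi\Big(\frac1{1-s}+\frac{43}{12}-\log4\pi\Big)+O(s-1),\\
\widetilde F(s)&=\frac{24}5\Big(\frac1{2-s}+\frac{107}{60}-\log4\pi\Big)+O(s-2).
\end{align*}
By the expansion of $F$, these two finite parts are the constant terms in \eqref{e:F1} and \eqref{e:F2}. \qed

\subsection*{Proof of the first sentence of Theorem~\ref{t:rh}}

\emph{Reduction.} The identity $\sin^2(h/2)=\sin(\epsilon-\theta)\sin(\epsilon+\theta)/\cos^2\theta$ shows that $h=2\sqrt{\epsilon^2-\theta^2}\,(1+O(\epsilon^2))$, uniformly for $\theta<\epsilon$. Since $B_c\ll h^{-1}$ and $B_c'\ll h^{-2}$, we get
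\[
B(\epsilon)=B_0(\epsilon)+O(\epsilon^2),\qquad B_0(\epsilon)=\epsilon\int_0^1B_c\big(2\epsilon\sqrt{1-\tau^2}\big)\,d\tau .
\]
It suffices to treat $B_0$, and to take $\delta<1/4$. Put $R(z)=\sum_n e_1(n)n^{-z}$, which is holomorphic for $\Re z>0$. By \eqref{e:riem}, for $1<\Re s<2$,
\begin{align}
\widetilde B_c(s)&=\int_0^\infty B_c(h)h^{s-1}dh=\frac{2(2\pi)^s}{s(s+1)(s+2)}\cdot\frac{\frac32\zeta(s)+R(s+1)}{\zeta(s+1)},\label{e:Bc}\\
\widetilde B_0(s)&=\int_0^\infty B_0(\epsilon)\epsilon^{s-2}d\epsilon=\widetilde B_c(s)\,\frac{\sqrt\pi\,\Gamma(1-s/2)}{2^{s+1}\,\Gamma(3/2-s/2)} .\label{e:B0}
\end{align}
The only real pole in $-1<s<2$ is at $s=1$, where the residues are $6/\pi$ and $3/2$ respectively. There is no pole at $s=0$, because $1/\zeta(s+1)$ vanishes there.

\emph{Upper bound.} Suppose that $\Theta<1$. On $\Re s\ge\Theta-1+\delta$, away from $s=1$, we have $1/\zeta(s+1)\ll(1+|s|)^\delta$ and $\zeta(s)\ll1+|s|$ \cite[\S\S5.1, 14.2]{Ti}. We may therefore invert \eqref{e:Bc} and move the contour to $\Re s=\Theta-1+\delta$. This gives
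\[
B_c(h)=\frac6{\pi h}+O(h^{1-\Theta-\delta}).
\]
For $\Theta=1$ the same estimate is in Lemma~\ref{l:match}. Integrating it gives $B_0=\frac32+O(\epsilon^{2-\Theta-\delta})$.

\emph{The zeros are not cancelled.} For the lower bound we must show that the numerator of \eqref{e:Bc} does not vanish at the relevant zeros. We use two published results. All nontrivial zeros $\rho=\sigma+iT$ with $|T|\le3\cdot10^{12}$ have $\sigma=1/2$ \cite{PT}. All zeros with $|T|\ge2$ have $1-\sigma\ge1/(6\log|T|)$ \cite{MT}.

We have $W_1=3\pi\,|\frac14\sin2\pi x-\frac18\sin4\pi x|$. Thus $|W_1''|\le9\pi^3$ away from $x=1/2$, where $W_1'$ jumps by $6\pi^2$. By \eqref{e:riem}, $|e_1(n)|\le29/n$. Hence
\[
|R(z)|\le29\,\zeta(3/2)<76\qquad(\Re z\ge1/2).
\]

Let $\rho$ be a zero with $\sigma\ge1/2$ and $|T|>3\cdot10^{12}$. The functional equation and Stirling's formula give $|\zeta(\rho-1)|\ge\frac12(|T|/2\pi)^{1/2}|\zeta(2-\rho)|$. Also $|\zeta(2-\rho)|\ge1/\zeta(2-\sigma)\ge\frac23(1-\sigma)$. Therefore
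\[
\frac32|\zeta(\rho-1)|\ge\frac{(|T|/2\pi)^{1/2}}{12\log|T|}>1000>|R(\rho)| .
\]
The gamma factor in \eqref{e:B0} has no zeros in $\Re s<2$, so $\widetilde B_0$ has a pole at $s=\rho-1$. Such a zero can always be chosen with $\sigma>\Theta-\delta$. If $\Theta=1/2$, any sufficiently high zero will do. If $\Theta>1/2$, every zero off the critical line is high enough.

\emph{Oscillation.} Suppose that, for some constant $K$ and one choice of sign,
\[
f(\epsilon)=K\epsilon^{2-\Theta+\delta}\pm\big(B_0(\epsilon)-\tfrac32\big)\ge0\qquad(0<\epsilon\le1).
\]
For $1<\Re s<2$ we have
\[
\int_0^1f(\epsilon)\epsilon^{s-2}d\epsilon=\frac K{s+1-\Theta+\delta}\pm\Big(\widetilde B_0(s)-\frac{3/2}{s-1}-\int_1^\infty B_0(\epsilon)\epsilon^{s-2}d\epsilon\Big).
\]
The last integral is holomorphic for $\Re s<2$. So the right side is regular at every real point of $(\Theta-1-\delta,2)$.

By Landau's theorem, the Mellin integral of a nonnegative function is singular at its real abscissa of convergence \cite[Lemma 15.1]{MV}. The left side is therefore holomorphic for $\Re s>\Theta-1-\delta$. This contradicts the pole at $\rho-1$. \qed

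\end{document}
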